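\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=6.4in,textheight=9.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1:}}{\qed\par\medskip}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}
\newcommand{\atob}[2]{\emph{#1)} $\Rightarrow$ \emph{#2)}.}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\hnorm}[1]{\Vert #1\Vert_H}
\newcommand{\tvnorm}[1]{\Vert #1\Vert_{\mathrm{TV}}}

\begin{document}

\title{A short proof that bounded kernel scores\\ do not control total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinwart and Ziegel showed that, whenever the space of measures is infinite
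dimensional, the metric of a characteristic kernel takes arbitrarily small values on
pairs of mutually singular distributions. Their proof rests on the type of Banach spaces
and on several reductions. We give a direct proof, which groups $2n$ points into pairs
and orders each pair greedily. It applies to every bounded measurable kernel and gives
the optimal bound for distributions on $n$ points. We then deduce their results on the
incompleteness of the kernel norm and the non-surjectivity of the kernel embedding.
Finally, we add independent short proofs of their existence theorem on compact spaces
and of their two theorems on isotropic kernels on spheres.
\end{abstract}

\section{Introduction}\label{sec:intro}

Kernel scores are used to rank probabilistic forecasts, see \citet{GnRa07}, and kernel
mean embeddings are used in machine learning to compare distributions, see
\citet{SrGrFuScLa10}. In both fields one would like to know whether two very different
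distributions are also far apart when seen through the kernel. The main general theorem
of \citet{StZi17} says that this cannot be guaranteed on any measurable space with
infinitely many events. In this paper we give an elementary proof of that theorem.

To state it, let $(X,\mathcal A)$ be a measurable space, $\M(X)$ be the space of finite
signed measures on $X$ with the total variation norm $\tvnorm\cdot$, and $\M_1(X)$ be the
set of probability measures. A \emph{kernel} is a symmetric function $k:X\times X\to\R$
whose Gram matrices $(k(x_i,x_j))_{i,j}$ are all positive semi-definite. For a bounded
measurable kernel with reproducing kernel Hilbert space (RKHS) $H$ we write
\[
  \Phi(\mu):=\int_X k(\cdot,x)\diff\mu(x)\in H
  \qquad\text{and}\qquad
  \hnorm\mu:=\hnorm{\Phi(\mu)}\,,\qquad \mu\in\M(X).
\]
The kernel is \emph{characteristic} if $\Phi$ is injective on $\M_1(X)$. Its
\emph{kernel score} $S_k(Q,x):=\frac12\hnorm Q^2-\Phi(Q)(x)$ has the $P$-expectation
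$\frac12\hnorm Q^2-\langle\Phi(Q),\Phi(P)\rangle_H$, and hence
\begin{equation}\label{eq:score}
  \int_X S_k(Q,x)\diff P(x)-\int_X S_k(P,x)\diff P(x)=\tfrac12\hnorm{P-Q}^2\,,
  \qquad P,Q\in\M_1(X).
\end{equation}
This identity is the starting point of \citet{StZi17}. It shows that $k$ is
characteristic exactly if every wrong forecast $Q$ incurs a positive expected penalty,
that is, if $S_k$ is strictly proper. By the following theorem, the penalty can
nevertheless be arbitrarily small for a forecast that is singular to the truth.

\begin{theorem}\label{thm:main}
Assume that $\dim\M(X)=\infty$. Let $k$ be a bounded measurable kernel on $X$ with RKHS
$H$, and put $D:=\sup_{x,y\in X}\hnorm{k(\cdot,x)-k(\cdot,y)}<\infty$. Then for every
$n\ge1$ there are $Q_1,Q_2\in\M_1(X)$, each an average of $n$ Dirac measures, with
\[
  \tvnorm{Q_1-Q_2}=2\qquad\text{and}\qquad\hnorm{Q_1-Q_2}\le\frac{D}{\sqrt n}\,.
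\]
\end{theorem}

Taking $n$ large gives \citet[Theorem 3.7]{StZi17}, which asserts that for
characteristic $k$ the second distance can be made smaller than any $\varepsilon>0$.
Here and below we use the numbering of the 2017 preprint. The original proof first shows
that $\hnorm\cdot$ and $\tvnorm\cdot$ are not equivalent on $\M(X)$, by means of
$\mathcal L_{p,\lambda}$-spaces and their type. A projection argument transfers this to
measures of total mass zero, and the Hahn--Jordan decomposition then yields probability
measures. The transfer is made under the assumption that $H$ contains the constants,
which is finally removed by passing to $k+1$. The proof in Section \ref{sec:proof-main}
needs none of these steps. It picks $2n$ points, forms the $n$ vectors
$k(\cdot,x_i)-k(\cdot,y_i)$, and gives each the sign that makes its inner product with
the preceding partial sum non-positive.

Choosing signs in this way is a classical device, and it is the elementary reason why
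Hilbert spaces have type 2. For kernels, greedy signs were used by
\citet[Section 3.1]{KaLi19} to construct coresets, and swapping points within pairs is
the basic step of the kernel halving algorithm of \citet{DwMa21}. In convex geometry,
bounds of the same order appear in the dimension-free Tverberg theorem of
\citet{AdBaMuTe20}. Our contribution is the observation that this device replaces the
whole chain of arguments above: a change of sign merely exchanges $x_i$ and $y_i$, so
that we work with two mutually singular probability measures throughout. Special cases
of the theorem for continuous kernels follow from results on weak convergence such as
\citet[Theorem 23]{SrGrFuScLa10}, but for general measurable spaces we know of no
earlier proof besides that of Steinwart and Ziegel.

Section \ref{sec:prelim} collects the standard facts that we use. In Section
\ref{sec:general} we show that the bound in Theorem \ref{thm:main} is optimal, and we
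derive the accompanying results on the two norms. Section \ref{sec:compact} is
independent of Theorem \ref{thm:main} and treats the theorems of \citet{StZi17} on
metrizability and on spheres. We do not revisit their results on eigenfunctions and on
Abelian groups. The proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let us recall how the embedding $\Phi$ is constructed. The RKHS $H$ of a kernel $k$ is a
Hilbert space of functions on $X$ in which the functions $k(\cdot,x)$ span a dense
subspace and $f(x)=\langle f,k(\cdot,x)\rangle_H$ holds for all $f\in H$ and $x\in X$,
see e.g.~\citet[Chapter 4]{StCh08}. Assume that $k$ is measurable and that
$\kappa:=\sup_x\sqrt{k(x,x)}$ is finite, so that $D\le2\kappa$. Every $f\in H$ is then
bounded by $\kappa\hnorm f$, and it is measurable as a pointwise limit of linear
combinations of the $k(\cdot,x)$. For $\mu\in\M(X)$ there is thus a unique
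$\Phi(\mu)\in H$ with
\begin{equation}\label{eq:embedding}
  \langle f,\Phi(\mu)\rangle_H=\int_X f\diff\mu\,,\qquad f\in H.
\end{equation}
The map $\Phi$ is linear and satisfies $\Phi(\delta_x)=k(\cdot,x)$ and
$\hnorm\mu\le\kappa\tvnorm\mu$. Inserting first $f=k(\cdot,y)$ and then $f=\Phi(\mu)$
into \eqref{eq:embedding} gives the formula for $\Phi(\mu)$ in the introduction and
\begin{equation}\label{eq:energy}
  \hnorm\mu^2=\int_X\int_X k(x,y)\diff\mu(x)\diff\mu(y)\,.
\end{equation}

The remaining notions are needed only in Section \ref{sec:compact}. A kernel is
\emph{strictly positive definite} if its Gram matrices at distinct points are positive
definite. If $k$ is a continuous kernel on a compact Hausdorff space $X$, then
$x\mapsto k(\cdot,x)$ is a continuous map into $H$, since
$\hnorm{k(\cdot,x)-k(\cdot,y)}^2=k(x,x)-2k(x,y)+k(y,y)$. Consequently $H\subset C(X)$,
and $k$ is called \emph{universal} if $H$ is dense in $C(X)$ for the supremum norm.
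Topological spaces carry their Borel $\sigma$-algebra. A compact metrizable space $X$ is
Polish, all its finite Borel measures are Radon measures, $C(X)$ is separable, and the
dual of $C(X)$ is $\M(X)$ by the Riesz representation theorem. We say that $\mu$
\emph{annihilates} a set $E$ of functions if $\int f\diff\mu=0$ for all $f\in E$.

\section{General results}\label{sec:general}

In this section we discuss Theorem \ref{thm:main} and its consequences. Let us first
check that its bound cannot be improved for any $n$. To this end, take $X=\N$ with
$k(x,y)=1$ for $x=y$ and $k(x,y)=0$ otherwise, so that $D=\sqrt2$. If $Q_1$ and $Q_2$ are
mutually singular and each is supported on at most $n$ points, then \eqref{eq:energy} and
the Cauchy--Schwarz inequality give
\[
  \hnorm{Q_1-Q_2}^2=\sum_{x\in\N}Q_1(\{x\})^2+\sum_{x\in\N}Q_2(\{x\})^2
  \ge\frac2n=\frac{D^2}n\,.
\]

Next, $Q_1-Q_2$ has total mass zero. If $\dim\M(X)=\infty$, Theorem \ref{thm:main}
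therefore shows that $\hnorm\cdot$ and $\tvnorm\cdot$ are not equivalent on
$\{\mu\in\M(X):\mu(X)=0\}$. This is \citet[Theorem 3.6]{StZi17} without its injectivity
and closedness assumptions. Similarly, we obtain their Corollary 3.8, which places such
pairs near every distribution, without assuming that $k$ is characteristic.

\begin{corollary}\label{cor:local}
In the situation of Theorem \ref{thm:main}, fix $P\in\M_1(X)$, $\delta\in(0,2]$, and
$\varepsilon>0$. Then some $Q_1,Q_2\in\M_1(X)$ satisfy
\[
  \max_{i=1,2}\tvnorm{P-Q_i}\le\delta\,,\qquad
  \tvnorm{Q_1-Q_2}=\delta\,,\qquad
  \hnorm{Q_1-Q_2}\le\varepsilon\,.
\]
\end{corollary}

The last result of this section is \citet[Theorem 3.1]{StZi17}. It is the first step of
the original argument, whereas here it is a consequence of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:norms}
For a bounded measurable kernel on $X$ whose embedding $\Phi:\M(X)\to H$ is injective,
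the following conditions are equivalent:
\begin{enumerate}
\item $\dim\M(X)<\infty$.
\item $\hnorm\cdot$ is equivalent to $\tvnorm\cdot$ on $\M(X)$.
\item $(\M(X),\hnorm\cdot)$ is complete.
\item $\Phi(\M(X))=H$.
\end{enumerate}
\end{theorem}

\section{Characteristic kernels on compact spaces}\label{sec:compact}

Both theorems of this section are derived from the following form of the feature
criterion for universality of \citet{MiXuZh06}. We include its short proof.

\begin{lemma}\label{lem:features}
Let $X$ be compact and metrizable, and let $F_0,F_1,\dots$ be finite, possibly empty,
families in $C(X)$ such that
\begin{equation}\label{eq:features}
  k(x,y)=\sum_{n=0}^\infty\,\sum_{f\in F_n}f(x)f(y)
\end{equation}
converges uniformly on $X\times X$. Write $E$ for the linear span of all members of these
families. Then $\hnorm\mu=0$ if and only if $\mu$ annihilates $E$. If $E$ is dense in
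$C(X)$, then $k$ is characteristic, universal, and strictly positive definite.
\end{lemma}

\subsection{Existence}

We begin with \citet[Theorem 3.15]{StZi17}. Its original proof reduces the assertion on
characteristic kernels to the one on universal kernels, which is due to
\citet{StHuSc06}. One can instead treat both at once by embedding $X$ into $H$.

\begin{theorem}\label{thm:metrizable}
A compact Hausdorff space admits a continuous characteristic kernel if and only if it
admits a universal kernel, and this is the case if and only if it is metrizable.
\end{theorem}

\subsection{Spheres}

For $d\ge1$ let $\Sp^d$ be the unit sphere of $\R^{d+1}$, and let $\Psi_d$ consist of the
continuous $\psi:[0,\pi]\to\R$ for which $\psi(\arccos\langle x,y\rangle)$ is a kernel on
$\Sp^d$. We write $\Psi_d^+$ for the subclass on which this kernel is strictly positive
definite, and $\Psi_\infty$, $\Psi_\infty^+$ for the respective intersections over all
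$d$. Restriction to the equator shows that $\Psi_{d+1}\subset\Psi_d$.

\begin{theorem}\label{thm:sphere}
Let $\psi\in\Psi_{d+1}$ and $k(x,y):=\psi(\arccos\langle x,y\rangle)$ for $x,y\in\Sp^d$.
If $k$ has one of the three properties of being characteristic, universal, and strictly
positive definite, then it has all of them. For $\psi\in\Psi_\infty$ this happens if and
only if $\psi\in\Psi_\infty^+$.
\end{theorem}

This contains Theorems 4.5 and 4.6 of \citet{StZi17}, which assume
$\psi\in\Psi_{d+2}\cup\Psi_{d+1}^+$ and $\psi\in\Psi_\infty$, respectively. Like the
original proofs, ours starts from two expansions due to \citet{Sch42}. The first,
combined with the addition theorem \citep[Theorem 3.3.3]{Gro96}, states that for
$\psi\in\Psi_{d+1}$ there are $c_n\ge0$ such that
\begin{equation}\label{eq:sch-d}
  \psi(\arccos\langle u,v\rangle)=\sum_{n=0}^\infty c_n\sum_j e_{n,j}(u)e_{n,j}(v)\,,
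  \qquad u,v\in\Sp^{d+1},
\end{equation}
with uniform convergence. Here $(e_{n,j})_j$ is an $L_2(\Sp^{d+1})$-orthonormal basis of
the real harmonic homogeneous polynomials of degree $n$ on $\R^{d+2}$. The second states
that for $\psi\in\Psi_\infty$ there is a summable sequence of $b_n\ge0$ with
\begin{equation}\label{eq:sch-inf}
  \psi(\arccos t)=\sum_{n=0}^\infty b_nt^n\,,\qquad t\in[-1,1].
\end{equation}
We will apply the next lemma to both expansions. In it, $V_n$ denotes the space of
restrictions to $\Sp^d$ of \emph{all} real homogeneous polynomials of degree $n$ on
$\R^{d+1}$.

\begin{lemma}\label{lem:parity}
Let $N\subset\N_0$, and let $k$ be a kernel on $\Sp^d$ as in Lemma \ref{lem:features},
where $F_n$ spans $V_n$ for $n\in N$ and is empty otherwise. If $N$ contains infinitely
many even and infinitely many odd numbers, then $k$ is characteristic, universal, and
strictly positive definite. If not, $k$ has none of these properties.
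\end{lemma}

The parity condition, and the use of antipodal points to show that it is necessary, come
from the work of \citet{Men94} and \citet{ChMeSu03} on strict positive definiteness. The
gain from descending one dimension appears in \citet[proof of Corollary 1(b)]{Gne13}.
\citet{StZi17} quote results of these papers and also evaluate Gegenbauer integrals.
Working with the nested spaces $V_n\subset V_{n+2}$ lets us do without both.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs related to Section \ref{sec:intro}}\label{sec:proof-main}

\begin{proofof}{Theorem \ref{thm:main}}
Start with the partition $\{X\}$ and repeatedly split one cell into two non-empty
measurable sets. If this process stopped at $m$ cells, every measurable set would be a
union of cells, and hence $\dim\M(X)\le m$. We therefore reach a partition with $2n$
cells. Pick one point from each cell, call these points $x_1,y_1,\dots,x_n,y_n$, and put
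\[
  v_i:=k(\cdot,x_i)-k(\cdot,y_i)\,.
\]
Exchanging the names of $x_i$ and $y_i$ replaces $v_i$ by $-v_i$. Doing so where
necessary, for $i=2,\dots,n$ in turn, we arrange that
$\langle v_1+\dots+v_{i-1},v_i\rangle_H\le0$. Now define
\[
  Q_1:=\frac1n\sum_{i=1}^n\delta_{x_i}
  \qquad\text{and}\qquad
  Q_2:=\frac1n\sum_{i=1}^n\delta_{y_i}\,.
\]
The union of the cells of $x_1,\dots,x_n$ has $Q_1$-measure $1$ and $Q_2$-measure $0$, so
$\tvnorm{Q_1-Q_2}=2$. Moreover,
\[
  n^2\hnorm{Q_1-Q_2}^2=\hnorm{v_1+\dots+v_n}^2
  =\sum_{i=1}^n\hnorm{v_i}^2+2\sum_{i=2}^n\langle v_1+\dots+v_{i-1},v_i\rangle_H
  \le nD^2\,,
\]
which is the desired bound.
\end{proofof}

\subsection{Proofs related to Section \ref{sec:general}}

The mixture in the next proof, and the implications \emph{iv)} $\Rightarrow$ \emph{iii)}
$\Rightarrow$ \emph{ii)} in the one after it, are as in \citet{StZi17}.

\medskip
\begin{proofof}{Corollary \ref{cor:local}}
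Theorem \ref{thm:main} provides $R_1,R_2\in\M_1(X)$ with $\tvnorm{R_1-R_2}=2$ and
$\hnorm{R_1-R_2}\le\varepsilon$. For $Q_i:=(1-\frac\delta2)P+\frac\delta2R_i$ we have
$P-Q_i=\frac\delta2(P-R_i)$ and $Q_1-Q_2=\frac\delta2(R_1-R_2)$. It remains to take
norms.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:norms}}
\atob{i}{iv} The subspace $\Phi(\M(X))$ of $H$ is finite dimensional and thus closed. It
is also dense, since it contains every $k(\cdot,x)$.

\atob{iv}{iii} The map $\Phi$ is an isometry from $(\M(X),\hnorm\cdot)$ onto $H$.

\atob{iii}{ii} Both norms are complete and $\hnorm\cdot\le\kappa\tvnorm\cdot$, so they
are equivalent by the open mapping theorem.

\atob{ii}{i} If $\dim\M(X)=\infty$, Theorem \ref{thm:main} gives signed measures with
total variation $2$ and arbitrarily small $\hnorm\cdot$-norm.
\end{proofof}

\subsection{Proofs related to Section \ref{sec:compact}}

\begin{proofof}{Lemma \ref{lem:features}}
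By uniform convergence, $k$ is a continuous kernel and \eqref{eq:energy} becomes
$\hnorm\mu^2=\sum_n\sum_{f\in F_n}(\int f\diff\mu)^2$. This shows the first assertion. If
$E$ is dense, we conclude that $\hnorm\mu>0$ for all $\mu\ne0$. The choices $\mu=P-Q$ and
$\mu=\sum_ia_i\delta_{x_i}$ show that $k$ is characteristic and strictly positive
definite. Finally, by \eqref{eq:embedding} no $\mu\neq0$ annihilates $H$, so $H$ is dense
in $C(X)$ by the Hahn--Banach theorem.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:metrizable}}
Let $k$ be a continuous kernel on $X$ and $x\ne y$. If $k$ is characteristic, then
$k(\cdot,x)\ne k(\cdot,y)$ because $\delta_x\ne\delta_y$. If $k$ is universal, the same
holds because $C(X)$, and hence $H$, separates points. In both cases
$x\mapsto k(\cdot,x)$ is a continuous injection of the compact space $X$ into $H$, and
thus a homeomorphism onto a metric space.

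Conversely, let $X$ be metrizable. Choose a dense sequence $(f_n)$ in the unit ball of
$C(X)$ and apply Lemma \ref{lem:features} with $F_n:=\{2^{-n}f_n\}$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:parity}}
Multiplication by $|x|^2$ shows that $V_n\subset V_{n+2}$. If $N$ contains infinitely
many numbers of each parity, the space $E$ of Lemma \ref{lem:features} thus contains all
polynomials. It is then dense by the Stone--Weierstrass theorem, and $k$ has all three
properties.

Otherwise, $N_s:=\{n\in N:(-1)^n=s\}$ is finite for some $s\in\{-1,1\}$. Take distinct
points $x_1,\dots,x_m$ in an open hemisphere, where $m>1+\sum_{n\in N_s}\dim V_n$, and
consider
\[
  \mu:=\sum_{i=1}^ma_i(\delta_{x_i}+s\,\delta_{-x_i})\,,\qquad a\in\R^m.
\]
For $n\in N\setminus N_s$ and $f\in V_n$ we have $f(-x)=-sf(x)$, so $\mu$ annihilates
$V_n$. Requiring that $\mu$ also annihilates the constants and all $V_n$ with $n\in N_s$
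imposes fewer than $m$ homogeneous linear equations on $a$. A non-zero solution gives a
finitely supported $\mu\ne0$ with $\mu(\Sp^d)=0$ and, by Lemma \ref{lem:features},
$\hnorm\mu=0$. Hence $k$ is not strictly positive definite. It is not universal, since
$\mu$ annihilates $H$. It is not characteristic, since the normalized positive and
negative parts of $\mu$ have the same image under $\Phi$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:sphere}}
Setting $u=(x,0)$ and $v=(y,0)$ in \eqref{eq:sch-d} writes $k$ in the form
\eqref{eq:features}, with $F_n:=(\sqrt{c_n}\,e_{n,j}(\cdot,0))_j$ for $n$ in
$N:=\{n:c_n>0\}$. These functions lie in $V_n$. To see that they span $V_n$, let $p$ be
a homogeneous polynomial of degree $n$ on $\R^{d+1}$, and consider its classical
Cauchy--Kovalevskaya extension
\[
  h(x,t):=\sum_{0\le l\le n/2}\frac{(-1)^lt^{2l}}{(2l)!}\,\Delta^lp(x)\,,
  \qquad (x,t)\in\R^{d+1}\times\R.
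\]
It is homogeneous of degree $n$, and termwise differentiation gives
$\partial_t^2h=-\Delta_xh$. Hence $h$ is a linear combination of the $e_{n,j}$, and
$h(\cdot,0)=p$. The first assertion now follows from Lemma \ref{lem:parity}.

If $\psi\in\Psi_\infty$, we insert
$\langle x,y\rangle^n=\sum_{|\alpha|=n}\frac{n!}{\alpha!}x^\alpha y^\alpha$ into
\eqref{eq:sch-inf}. Since the monomials of degree $n$ span $V_n$, Lemma \ref{lem:parity}
applies with $N:=\{n:b_n>0\}$. This set does not depend on $d$, so the kernel is strictly
positive definite on one sphere if and only if it is so on all spheres.
\end{proofof}

\end{document}
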